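# The Value of Feedback in Gaussian Two-way Secure Communications

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two nodes that exchange confidential messages may adapt their transmissions to what they have received. We ask how much this is worth in the two Gaussian models studied by He and Yener. For the two-way wiretap channel, we determine the secrecy capacity region to within 3 bits for all powers, channel gains and noise correlations, and exactly when the legitimate nodes see the same noise up to sign. With independent noises, the sum capacity is determined to within 1.13 bits. For the two-way relay channel with an untrusted relay, we determine the secrecy capacity region exactly in the limit of large relay power, closing a gap of up to 0.5 bit. The optimal scheme uses feedback to keep the two inputs negatively correlated. In this limit, ignoring feedback always lowers the sum capacity. The loss is at most $\frac12\log_2\frac{32}{27}\approx0.123$ bit per channel use, and this constant is the best possible.

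## I. Introduction

On a two-way link every transmitter is also a receiver, so feedback comes for free. For Shannon's two-way channel [2] with Gaussian noise, it does not enlarge the capacity region [3]. An eavesdropper changes the picture, because the nodes can now jam it and exchange keys.

Tekin and Yener [4] introduced the two-way wiretap channel and gave achievable rates without feedback. He and Yener [1] derived an outer bound and showed that ignoring feedback can cost an unbounded rate. For independent noises and proportional powers, they also proved a bounded gap, which depends on the channel gains and the power ratio. References [5] and [6] enlarged the achievable region through key exchange and key generation. Recent work [7] separates adaptive from non-adaptive codes for some binary channels under one-sided secrecy. On the converse side, Gohari and Kramer [9] extended the dependence balance method of Hekstra and Willems [8] to general wiretap networks. We know of no earlier approximation of the Gaussian region that is uniform in the channel parameters.

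The second model of [1] has an untrusted relay. There the bounds differ by up to 0.5 bit as the relay power grows. Without feedback, asymptotically tight bounds and lattice schemes appear in [12]–[14].

In this paper, we approximate the first region uniformly over all parameters (Theorem 4) and find it exactly when the noises are fully correlated (Theorem 5). We then find the limiting capacity region of the relay model (Theorem 6) and the best constant that can replace 0.5 (Theorem 7).

Our converse specializes the inequality of [9]. We evaluate it by the rotation argument of Geng and Nair [10], which was applied to dependence balance bounds for reliable communication in [9], [11]. The main new ingredient is a code that meets this bound. As in Ozarow's scheme [15], the nodes send scaled estimation errors. In addition, one layer of a superposition code is decoded after each transmission, which holds the input correlation at its optimal value without any loss of rate.

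Section II describes the models. Sections III and IV treat the wiretap channel and the relay channel, and Section V concludes. Longer proofs are in the appendices.

Logarithms are to base 2. We write $C(x)=\frac12\log(1+x)$, $[x]^+=\max\{x,0\}$, $\gamma=\frac12\log\frac{32}{27}$, and
$$\Pi(a,b,c)=\{(R_1,R_2):0\le R_1\le[a]^+,\ 0\le R_2\le[b]^+,\ R_1+R_2\le[c]^+\}.$$

## II. Channel Models

Both models are those of [1]. Node $j\in\{1,2\}$ has a uniform message $W_j$ for the other node and private randomness $M_j$, all independent. Its input $X_{j,i}$ at time $i$ is a function of $W_j$, $M_j$ and its past received signals. Its expected average power is at most $P_j>0$. A code is *without feedback* if the inputs of Node $j$ depend only on $(W_j,M_j)$.

### A. The Two-Way Wiretap Channel

Node 2 receives $Y_1$, Node 1 receives $Y_2$, and the eavesdropper receives $Z$, where
$$Y_1=X_1+N_1,\qquad Y_2=X_2+N_2,\qquad Z=\sqrt{h_1}X_1+\sqrt{h_2}X_2+N_0. \tag{1}$$
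The noises are jointly Gaussian with zero mean and unit variance, and are i.i.d. over time. We have $E[N_jN_0]=\rho_j$, and $N_1,N_2$ are independent given $N_0$. Hence $E[N_1N_2]=\rho_1\rho_2$. Put
$$\varepsilon=1-\rho_1^2\rho_2^2,\qquad P_E=h_1P_1+h_2P_2,\qquad R_0=C(P_1)+C(P_2)-C(P_E).$$

A rate pair is achievable if codes of length $n\to\infty$ attain it with vanishing error probability and
$$I(W_1,W_2;Z^n)=o(n). \tag{2}$$
The secrecy capacity region $\mathcal C$ is the closure of the set of such pairs.

When $h_1=h_2=\rho_1=\rho_2=1$, all three parties effectively observe
$$Z=X_1+X_2+N_0. \tag{3}$$
We call this case the *public-output channel*.

### B. The Two-Way Relay Channel with an Untrusted Relay

A schedule fixed in advance divides the $n$ slots into two types. In a multiple access slot, the relay alone receives (3). In a broadcast slot, the relay sends $X_r$, a function of its past observations and its private randomness $M_r$. Nodes 1 and 2 then receive $\sqrt hX_r$ and $X_r$ in noise, where $h>0$. All noises are independent standard Gaussians.

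The powers $P_1,P_2$ and the relay power $P_r$ are averaged over all slots. In (2), $Z^n$ is replaced by the relay's observations together with $M_r$. We denote by $\mathcal C_\infty$ the closure of the union of the secrecy capacity regions over all $P_r$.

## III. The Two-way Wiretap Channel with Feedback

### A. Why Correlation Helps: A Motivating Example

Consider (3) with Gaussian inputs of powers $P_1,P_2$ and correlation coefficient $-r$. What the nodes learn from each other, minus what the eavesdropper learns, is
$$C\big(P_1(1-r^2)\big)+C\big(P_2(1-r^2)\big)-C\big(P_1+P_2-2r\sqrt{P_1P_2}\big). \tag{4}$$
At $r=0$ this is the cooperative jamming rate. A small $r>0$ costs the nodes $O(r^2)$ but costs the eavesdropper a term of order $r$. Moreover, independent Gaussian inputs become negatively correlated given $Z$, so feedback can supply the correlation. We will prove that the maximum of (4) is the sum capacity of this channel.

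### B. Outer Bound

Fix numbers $c_j\ge0$ and $\alpha_j\ge c_j^2$. For a pair $X=(X_1,X_2)$ of finite variance and an independent standard Gaussian $G$, define
$$s(X)=I(X_1;\sqrt{\alpha_1}X_1+G|X_2)+I(X_2;\sqrt{\alpha_2}X_2+G|X_1)-I(X;c_1X_1+c_2X_2+G). \tag{5}$$
Let $s(X|T)$ be the same expression with every term conditioned on $T$. For a Gaussian pair with variances $p_1,p_2$ and correlation $-r$ (with $r=0$ if $p_1p_2=0$), (5) equals
$$\varphi(p_1,p_2,r)=\sum_{j=1}^2C\big(\alpha_jp_j(1-r^2)\big)-C\big(c_1^2p_1+c_2^2p_2-2rc_1c_2\sqrt{p_1p_2}\big). \tag{6}$$
Its maximum over Gaussian pairs that meet the power constraints is therefore
$$\psi(P_1,P_2)=\max_{0\le p_j\le P_j,\ 0\le r\le1}\varphi(p_1,p_2,r). \tag{7}$$
For a matrix $\Sigma\succ0$, let $\Psi(\Sigma)$ be the maximum of $s$ over Gaussian pairs with covariance $\preceq\Sigma$.

*Lemma 1:* The function $\psi$ is concave on $(0,\infty)^2$. If $E[\operatorname{Cov}(X|T)]\preceq\Sigma$, then $s(X|T)\le\Psi(\Sigma)$. If $E[X_j^2]\le P_j$ for both $j$, then $s(X|T)\le\psi(P_1,P_2)$.

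*Proof:* See Appendix A. ■

*Lemma 2:* $\psi(P_1,P_2)\le\varphi(P_1,P_2,0)+\gamma$.

*Proof:* Put $x_j=c_j^2p_j$, $\omega=2\sqrt{x_1x_2}/(1+x_1+x_2)$, and $\beta_j=\alpha_jp_j/(1+\alpha_jp_j)\ge x_j/(1+x_j)$. The number $1+x_1+x_2$ is at least $2\sqrt{x_1(1+x_2)}$ and at least $2\sqrt{x_2(1+x_1)}$. Multiplying these two inequalities gives $\omega^2\le\sqrt{\beta_1\beta_2}$. With $y=\omega r\in[0,1)$,
$$2^{2[\varphi(p_1,p_2,r)-\varphi(p_1,p_2,0)]}=\frac{(1-\beta_1r^2)(1-\beta_2r^2)}{1-y}\le\frac{(1-\sqrt{\beta_1\beta_2}\,r^2)^2}{1-y}\le(1-y)(1+y)^2\le\frac{32}{27}.$$
Finally, $\varphi(p_1,p_2,0)$ is nondecreasing in each $p_j$, because $\alpha_j\ge c_j^2$. ■

*Theorem 1:*

(a) Let $0<t\le1$ satisfy $t\rho_j^2<1$ for $j=1,2$. Set
$$c_j=\sqrt{th_j},\qquad \alpha_j=1+\frac{t(\sqrt{h_j}-\rho_j)^2}{1-t\rho_j^2},\qquad \iota=-\frac12\log\left(1-\frac{\rho_1^2\rho_2^2(1-t)^2}{(1-t\rho_1^2)(1-t\rho_2^2)}\right). \tag{8}$$
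Then every pair in $\mathcal C$ satisfies $R_j\le C(P_j)$ and
$$R_1+R_2\le\iota+\psi(P_1,P_2)\le\iota+C(\alpha_1P_1)+C(\alpha_2P_2)-C(tP_E)+\gamma. \tag{9}$$

(b) If the encoder of Node 1 ignores $Y_2$, then $R_1$ obeys the bounds in (9) with $\iota=0$ and $\alpha_2=th_2$. Here only $t\rho_1^2<1$ is needed.

(c) For the public-output channel, and for the relay channel with any $P_r$, we have $R_1+R_2\le\psi(P_1,P_2)$ with $\alpha_j=c_j=1$. Without feedback, $R_1+R_2\le\Psi(\operatorname{diag}(P_1,P_2))$.

*Proof:* See Appendix B. ■

*Remark 1:* With $t=1/(1+\sigma^2)$, the sum bound of [1, Theorem 5] is $C(\alpha_1P_1)-C(th_1P_1)+C(\alpha_2P_2)$, or its mirror image. Both are at least $\psi$. Indeed, the last argument in (6) is at least $c_j^2p_j(1-r^2)$, and $C(\alpha_jx)-C(c_j^2x)$ is nondecreasing. Thus (9) implies that bound when $\rho_1\rho_2=0$. For $\rho_1\rho_2\ne0$, see Remark 3. □

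*Remark 2:* If $\rho_1=\sqrt{h_1}<1$, part (b) with $t=1$ gives $R_1\le C(P_1)-C\big(h_1P_1/(1+h_2P_2)\big)+\gamma$. This reduces the gap in [1, Corollary 1] from $0.5$ to $\gamma$. □

### C. Achievable Rates

Our schemes generate a key in one frame and spend it in a later one, as in [1], [5], [6]. Call a string *secret from $E$* if its joint law with $E$ is within total variation $o(1)$ of the law under which the string is uniform and independent of $E$.

*Lemma 3:* Suppose there are frame codes of lengths $n\to\infty$ with the following properties.

1. Node $j$ sends an index $L_j$ of $n\tau_j$ bits, and the power constraints hold for all index values. If the indices are independent and uniform, both are decoded with vanishing error probability.
2. For such indices, a fixed Node $j_0$ computes a string $F$ of $nf$ bits, where $f\le\tau_{j_0}$. Once the other node has $F$, both can compute a string $K$ of $nR_K$ bits with vanishing error probability.
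3. For such indices, $(F,K)$ is secret from $Z^n$.

Then $\Pi(\tau_1-f_1,\tau_2-f_2,R_K)\subseteq\mathcal C$, where $f_{j_0}=f$ and the other $f_j$ is zero.

*Proof:* See Appendix C. ■

In the first scheme, Node 1 spends power $q$ on jamming, and a further key is distilled from the noise in the manner of [6], [17], [18]. Define
$$R(q)=R_0+\frac12\log\frac{1+h_1q}{1+q},\qquad v(q)=\frac{(1-\rho_1^2)(1+q)+q(\sqrt{h_1}-\rho_1)^2}{1+h_1q}. \tag{10}$$

*Theorem 2:* For $0\le q<P_1$, the region $\mathcal C$ contains

(a) $\Pi\big(C(P_1)-C(q),\ C(P_2),\ R(q)\big)$;

(b) $\Pi\big(C(P_1)-2,\ C(P_2)-1,\ R(q)+\frac12\log\frac{16v(q)}{81\varepsilon}\big)$, if $\varepsilon>0$, $q\le3$ and $\max_jC(P_j)>2$;

(c) $\Pi\big(C(P_1)-C(q),\ C(P_2),\ \infty\big)$, if $\varepsilon=0$ and $v(q)>0$.

The same statements hold with the nodes interchanged.

*Proof:* See Appendix D. For independent noises, part (a) is contained in [5, Corollary 2]. ■

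The second scheme realizes the example of Section III-A. Denote the maximum of (4) by
$$S(P_1,P_2)=\max_{0\le r\le1}\frac12\log\frac{\big(1+P_1(1-r^2)\big)\big(1+P_2(1-r^2)\big)}{1+P_1+P_2-2r\sqrt{P_1P_2}}. \tag{11}$$

*Theorem 3:* On the public-output channel, every nonnegative pair with $R_1+R_2<S(P_1,P_2)$ is achievable. The codes can be chosen so that the power constraints hold surely and the nodes use $Z$ only through a fixed finite scalar quantizer. Each code consists of a fixed number of blocks of equal length, and the inputs in a block depend only on the outputs of earlier blocks.

*Proof:* See Appendix E. ■

### D. Comparing the Inner and Outer Bounds

*1) $|\rho_1\rho_2|<1$:* Define
$$u_j=\frac{(\sqrt{h_j}-\rho_j)^2}{1-\rho_1^2\rho_2^2}\cdot\frac{P_j}{1+P_j},\qquad w=\max\{1,u_1,u_2\},\qquad R_s=R_0+\frac12\log w. \tag{12}$$

*Theorem 4:* For all powers, gains and correlations with $|\rho_1\rho_2|<1$,
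$$\Pi\big(C(P_1)-2,\,C(P_2)-2,\,R_s-\tfrac32\big)\subseteq\mathcal C\subseteq\Pi\big(C(P_1),\,C(P_2),\,R_s+\tfrac32\big). \tag{13}$$
If the noises are independent, then
$$\Pi\big(C(P_1)-\tfrac12,\,C(P_2)-\tfrac12,\,R_s-\tfrac12\big)\subseteq\mathcal C\subseteq\Pi\big(C(P_1),\,C(P_2),\,R_s+1+\gamma\big). \tag{14}$$
In the degraded case $\rho_j=\sqrt{h_j}<1$, $j=1,2$,
$$\Pi\big(C(P_1),C(P_2),R_s\big)\subseteq\mathcal C\subseteq\Pi\big(C(P_1),C(P_2),R_s+\gamma\big). \tag{15}$$

*Proof:* See Appendix F. ■

Theorems 7 and 8 of [1] exhibit one regime in which feedback has bounded value and one in which it does not. For independent noises, we can now give its value in every regime, up to a universal constant. Let
$$R_1^*=C(P_1)-C\Big(\frac{h_1P_1}{1+h_2P_2}\Big)=R_0+\frac12\log\frac{1+h_2P_2}{1+P_2},$$
and define $R_2^*$ symmetrically.

*Corollary 1:* Let the noises be independent. The sum capacities with and without feedback both lie in $[R_s,R_s+1+\gamma]$. The largest $R_1$ is within $1+\gamma$ of $\min\{C(P_1),R_s\}$ with feedback, and within $1+\gamma$ of $[R_1^*]^+$ without feedback.

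*Proof:* Without feedback, jamming achieves $([R_1^*]^+,0)$ and $(0,[R_2^*]^+)$. If both $R_j^*$ are positive, $\Pi(R_1^*,R_2^*,R_0)$ is also achievable without feedback [4], [6, Corollary 1 and Section V]. When $R_0$ exceeds both $R_j^*$, we have $h_1,h_2<1$, so both $R_j^*$ are positive. Their sum is always at least $R_0$. Hence the sum rate $\max\{R_0,R_1^*,R_2^*\}\ge R_s$ needs no feedback.

In view of (14), it remains to bound $R_1$ from above without feedback. Apply Theorem 1(b) with $t=1/(1+h_2P_2)$, and put $y=th_1P_1$. Since $1+P_1+y\le2\max\{1+P_1,1+y\}$,
$$R_1\le C(P_1+y)-C(y)+\tfrac12+\gamma\le[R_1^*]^++1+\gamma.\qquad\blacksquare$$

*2) $|\rho_1\rho_2|=1$:* Here the bounds meet.

*Theorem 5:* For the public-output channel,
$$\mathcal C=\{(R_1,R_2):R_1,R_2\ge0,\ R_1+R_2\le S(P_1,P_2)\}. \tag{16}$$
For every other channel with $|\rho_1\rho_2|=1$, we have $\mathcal C=[0,C(P_1)]\times[0,C(P_2)]$.

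*Proof:* Take $\alpha_j=c_j=1$. By Theorems 1(c) and 3, (16) follows once we show that every maximizer in (7) uses full power. We have
$$p_1+p_2-2r\sqrt{p_1p_2}=p_2(1-r^2)+(\sqrt{p_1}-r\sqrt{p_2})^2. \tag{17}$$
Thus $\varphi\le C(p_1(1-r^2))\le C(P_1)$. The two inequalities cannot both be equalities, so $\psi(P_1,P_2)<C(P_1)$. On the other hand, $\varphi(P_1,P_2,0)\to C(P_1)$ as $P_2\to\infty$. A concave nondecreasing function that never attains its supremum is strictly increasing. Hence $\psi$ is strictly increasing in $P_2$, and likewise in $P_1$. Every maximizer therefore has $p_j=P_j$.

For any other channel with $|\rho_1\rho_2|=1$, we have $\sqrt{h_j}\ne\rho_j$ for some $j$, say $j=1$. Then $v(q)>0$ for $q>0$, and letting $q\downarrow0$ in Theorem 2(c) gives the rectangle. The converse $R_j\le C(P_j)$ holds for all correlations, as shown in Appendix B. ■

*Remark 3:* The rectangle is a two-way analogue of the result of [16] that noiseless feedback can remove the cost of secrecy. It also shows that [1, Theorem 5], as stated in the November 2009 version, needs a correction when $\rho_1\rho_2\ne0$. For $\rho_j=1$, $h_j=4$, $P_j=P$ and $\sigma^2=1$, that bound reads $R_1+R_2\le C(2P)$, whereas the sum capacity is $2C(P)$. The reason is that adding noise to $Z$ destroys the conditional independence of $N_1$ and $N_2$. The term $\iota$ in (9) accounts for this. □

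## IV. The Untrusted Relay with Feedback

### A. Capacity at Large Relay Power

*Theorem 6:* For all $P_1,P_2,h>0$,
$$\mathcal C_\infty=\{(R_1,R_2):R_1,R_2\ge0,\ R_1+R_2\le S(P_1,P_2)\}.$$

*Proof:* The converse is Theorem 1(c), since $\psi=S$ by the proof of Theorem 5.

For achievability, take the codes of Theorem 3, with blocks of length $\ell$ and a quantizer of $b$ bits. Fix $\delta>0$. After each block, the relay broadcasts its quantized observations in $\delta\ell$ slots. If $\delta C(\min\{1,h\}P_r)>b$, both nodes decode them with vanishing error probability.

The number of blocks is fixed. Hence, with probability tending to one, the run coincides with a run on the public-output channel. This preserves reliability. It also preserves secrecy in total variation, which is what Appendix C establishes, and hence (2). The rates are divided by $1+\delta$, and we let $\delta\downarrow0$. ■

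For example, at $P_1=P_2=1$, equations (100) and (95) of [1] give the bounds $0.208$ and $0.5$ bit. The sum capacity is $0.311$ bit, attained at $r=1-1/\sqrt3$.

### B. Comparison with Codes without Feedback

Let $S_0(P_1,P_2)$ be the supremum over $P_r$ of the sum rates achievable without feedback.

*Theorem 7:* For all $P_1,P_2>0$,
$$0<S(P_1,P_2)-S_0(P_1,P_2)\le\gamma.$$
Moreover, $S(P,P)-S_0(P,P)\to\gamma$ as $P\to\infty$.

*Proof:* Take $\alpha_j=c_j=1$. Without feedback, compress-and-forward achieves every pair with $R_1+R_2<\varphi(P_1,P_2,0)$ once $P_r$ is large [12], [1, Remark 12]. Lemma 2 now gives $S-S_0\le\gamma$.

Suppose $S_0=S$. By Theorem 1(c), some Gaussian pair with covariance $\Gamma\preceq\operatorname{diag}(P_1,P_2)$ has $s=S$. It uses full power, by the proof of Theorem 5. Then $\operatorname{diag}(P_1,P_2)-\Gamma$ is positive semidefinite with zero diagonal, so it vanishes and $r=0$. But (4) has a positive derivative at $r=0$, which is a contradiction.

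For the limit, take a Gaussian pair with covariance $\Gamma\preceq PI$. Put $a=\operatorname{Var}(X_1|X_2)$, $b=\operatorname{Var}(X_2|X_1)$ and $\sigma^2=\operatorname{Var}(X_1+X_2)$, so that $a,b\le\sigma^2$. If $\Gamma$ is singular, then $ab=0$. Otherwise $\Omega=\Gamma^{-1}\succeq I/P$, and
$$\sigma^2=\frac{\Omega_{11}+\Omega_{22}-2\Omega_{12}}{\det\Omega}\ge\frac{2/P}{\Omega_{11}\Omega_{22}}=\frac{2ab}P.$$
In both cases, $2^{2s}=(1+a)(1+b)/(1+\sigma^2)\le2+P/2$. Hence $S_0(P,P)\le\frac12\log(2+P/2)$. Taking $r=1/3$ in (11) gives $S(P,P)\ge\frac12\log(16P/27)-o(1)$. The difference is at least $\gamma-o(1)$. ■

## V. Conclusion

We have determined the secrecy capacity region of the Gaussian two-way wiretap channel to within a universal constant, and exactly for fully correlated noises. For an untrusted relay with abundant power, the region is the triangle with sum rate (11). There, feedback always helps, and the supremum of its benefit is $\frac12\log\frac{32}{27}$ bit.

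We have not found the exact region of the wiretap channel for $|\rho_1\rho_2|<1$, or that of the relay channel at finite relay power. We do not claim that the constants in Theorem 4 are optimal.

## Appendix A
## Proof of Lemma 1

*Rotation inequality.* Let $G_0,G_1,G_2$ be independent standard Gaussians, and put
$$J=c_1X_1+c_2X_2+G_0,\qquad O_j=\Big(c_jX_j+G_0,\ \sqrt{\alpha_j-c_j^2}\,X_j+G_j\Big).$$
The output $O_j$ is equivalent to observing $X_j$ with power gain $\alpha_j$. Hence $s(X)$ equals $h(O_1|X_2)+h(O_2|X_1)-h(J)$ plus a constant.

Send independent pairs $X,X'$ through independent copies of this channel. Put $X^\pm=(X\pm X')/\sqrt2$, and rotate the outputs in the same way. The rotated noises are again independent standard Gaussians. Since $J^+$ is a function of $(O_1^+,X_2^+)$,
$$h(O_1|X_2)+h(O_1'|X_2')=h(O_1^+,O_1^-|X_2^+,X_2^-)\le h(O_1^+|X_2^+)+h(O_1^-|X_2^-,J^+).$$
The same holds with the indices interchanged, while $h(J)+h(J')=h(J^+)+h(J^-|J^+)$. Therefore
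$$s(X)+s(X')\le s(X^+)+s(X^-|J^+). \tag{18}$$

*Semicontinuity.* Write
$$s(X)=I(X_1;O_1)+I(X_2;O_2)-I(X;J)-I(X_2;O_1)-I(X_1;O_2).$$
Along a weakly convergent sequence of inputs with bounded second moments, the output entropy of an additive Gaussian channel converges [10]. So the first three terms converge. Mutual information is weakly lower semicontinuous, so $s$ is upper semicontinuous along such sequences. In particular, the maximum defining $\Psi$ exists.

*Concavity.* Let $X,X'$ be Gaussian with covariances $\Gamma,\Gamma'$. Then $X^+$, and $X^-$ given $J^+$, are Gaussian with covariance $\preceq(\Gamma+\Gamma')/2$. Since $s$ is translation invariant, (18) shows that $\Psi$ and $\psi$ are midpoint concave. They are nonnegative, and hence concave and continuous on their open domains.

*Gaussian optimality.* Let $\Lambda$ be a supergradient of $\Psi$ at $\Sigma$. Monotonicity of $\Psi$ gives $\Lambda\succeq0$. For $\delta>0$, put
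$$\mathcal L(X)=s(X)-\operatorname{tr}\big((\Lambda+\delta I)\operatorname{Cov}X\big),\qquad\mathcal L^*=\sup_X\mathcal L(X).$$
Because $s(X)\le\sum_jC(\alpha_j\operatorname{Var}X_j)$, a centered maximizing sequence has bounded second moments. By tightness and semicontinuity, a centered maximizer $X$ exists.

Apply (18) to two independent copies of $X$. Since $E[\operatorname{Cov}(X^-|J^+)]\preceq\operatorname{Cov}X$, we get $2\mathcal L^*\le\mathcal L(X^+)+\mathcal L^*$. So $X^+$ is also a maximizer. Iterating, and using the central limit theorem and semicontinuity, we find a Gaussian maximizer.

The supergradient inequality now gives $\mathcal L^*\le\Psi(\Sigma)-\operatorname{tr}(\Lambda\Sigma)$. (A singular covariance is approached from above.) Averaging $\mathcal L\le\mathcal L^*$ over $T$ yields
$$s(X|T)\le\mathcal L^*+\operatorname{tr}\big((\Lambda+\delta I)\Sigma\big)\le\Psi(\Sigma)+\delta\operatorname{tr}\Sigma,$$
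and we let $\delta\downarrow0$. For the last claim of the lemma, take $\Sigma=\operatorname{Cov}X+\delta I$. Then $\Psi(\Sigma)\le\psi(P_1+\delta,P_2+\delta)$, and we let $\delta\downarrow0$ again.

## Appendix B
## Proof of Theorem 1

For any correlations, Fano's inequality gives
$$nR_1-o(n)\le I(W_1;Y_1^n|W_2,M_2)\le\sum_i\big[h(Y_{1,i})-h(N_{1,i})\big]\le nC(P_1).$$
Likewise, $R_2\le C(P_2)$.

(a) Let $J=\sqrt tZ+\sqrt{1-t}\,G$, with fresh standard Gaussian noise $G$ at each time. Condition (2) holds with $J^n$ in place of $Z^n$. Put $W=(W_1,W_2)$ and
$$A_i=(W_1,M_1,Y_2^i),\qquad B_i=(W_2,M_2,Y_1^i),\qquad\Phi_i=I(A_i;B_i|J^i).$$
Then $\Phi_0=0$. Since $W$ can be decoded from each of $A_n$ and $B_n$,
$$H(W)-o(n)\le H(W|J^n)\le\Phi_n+H(W|A_n,J^n)+H(W|B_n,J^n)=\Phi_n+o(n). \tag{19}$$

Write $A=A_{i-1}$, $B=B_{i-1}$, $T=J^{i-1}$, and drop the time index $i$ from the signals. The chain rule gives
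$$\Phi_i=I(A;B|T,J)+I(A;Y_1|B,T,J)+I(B;Y_2|A,T,J)+I(Y_1;Y_2|A,B,T,J),$$
$$I(A;B|T,J)=I(A;B|T)+I(A;J|B,T)+I(B;J|A,T)-I(A,B;J|T). \tag{20}$$
Given the noise in $J$, the noises $N_1,N_2$ have variances $1-t\rho_j^2$ and covariance $(1-t)\rho_1\rho_2$. Hence $I(Y_1;Y_2|A,B,T,J)=\iota$. Also, $X_1$ is a function of $A$, $X_2$ is a function of $B$, and the current noises are independent of $(A,B,T)$. Therefore
$$\begin{aligned}\Phi_i-\Phi_{i-1}&=\iota+I(A;Y_1,J|B,T)+I(B;Y_2,J|A,T)-I(A,B;J|T)\\&\le\iota+I(X_1;Y_1,J|X_2,T)+I(X_2;Y_2,J|X_1,T)-I(X_1,X_2;J|T).\end{aligned}$$

Given the other input, $(Y_j,J)$ is a Gaussian observation of $X_j$ whose total power gain is the number $\alpha_j\ge c_j^2$ in (8). So the right side equals $\iota+s(X|T)$. Sum over $i$, include a uniform time index in $T$, and apply (19) and Lemmas 1 and 2.

(b) Repeat the argument with $W=W_1$, treating $W_2$ as part of $M_2$ and deleting $Y_2$ everywhere.

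(c) Let $A$ consist of $W_1$, $M_1$ and all broadcast noises at Node 1, and define $B$ likewise. Let $T_i$ consist of $M_r$ and the values of $Z$ before slot $i$. For the public-output channel, omit $M_r$ and the broadcast noises.

Everything Node 1 knows before slot $i$ is a function of $(A,T_i)$, and similarly for Node 2. Thus (19) holds with $T_{n+1}$ in place of $J^n$ and $\Phi_i=I(A;B|T_{i+1})$, and again $\Phi_0=0$. Identity (20) with $J=Z$ bounds each increment by $s(X_{1,i},X_{2,i}|T_i)$, with $\alpha_j=c_j=1$. In a broadcast slot, the increment and both inputs are zero.

Lemma 1 gives the first bound. Without feedback, $X_{1,i}$ and $X_{2,i}$ are independent. The average conditional covariance is then $\preceq\operatorname{diag}(P_1,P_2)$, and Lemma 1 gives the second bound.

## Appendix C
## Proof of Lemma 3

Use $m$ frames, marked by superscripts, and write $L=(L_1,L_2)$. For $b\ge2$, the index of Node $j_0$ in frame $b$ carries $F^{(b-1)}$. For $b\ge3$, the two indices also carry fresh messages, added modulo 2 to disjoint parts of $K^{(b-2)}$. All remaining index bits are fresh random bits. The rate conditions ensure that everything fits.

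Let $W$ denote all the messages. Consider first the ideal system in which the nodes always use the correct keys. We claim that for each $b\ge2$, up to total variation $o(1)$, the variables
$$L^{(b)},\quad K^{(b-1)},\quad W,\quad (Z^{(1)},\dots,Z^{(b-1)})$$
are independent and the first two are uniform.

For $b=2$, this is property 3. Suppose it holds for $b$. Frame $b$ depends on the past only through $L^{(b)}$. By property 3, the variables $F^{(b)}$, $K^{(b)}$, $K^{(b-1)}$, $W$ and $(Z^{(1)},\dots,Z^{(b)})$ are then asymptotically independent, with the first three uniform. The index $L^{(b+1)}$ consists of $F^{(b)}$, messages padded with $K^{(b-1)}$, and fresh bits. This proves the claim for $b+1$.

In particular, every frame has asymptotically uniform indices and hence vanishing error probability. So the actual and ideal systems agree with probability $1-o(1)$, and $W$ is secret from all the eavesdropper's observations.

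By coupling and Fano's inequality, a total variation $\xi$ permits a leakage of at most $\xi H(W)+1$, which gives (2). Let $n\to\infty$ and then $m\to\infty$.

## Appendix D
## Proof of Theorem 2

We use the leftover hash lemma in the following form [19]. Let $D$ be discrete, with $\Pr\{P(D|E)>2^{-a}\}\le\xi$, and map $D$ to $a'$ bits by a uniformly random function. On average over the function, the output is within total variation $2\xi+2^{(a'-a)/2}$ of being uniform and independent of $E$.

One consequence will be used twice. Let $L$ be uniform on $n\tau$ bits. Suppose that, for some probability densities $\pi$ and some $\delta>0$,
$$\Pr\Big\{\frac1n\log\frac{p(Z^n|L)}{\pi(Z^n)}>\lambda+\delta\Big\}\to0. \tag{21}$$
Markov's inequality gives $\Pr\{\pi(Z^n)/p(Z^n)>2^{n\delta}\}\le2^{-n\delta}$. By Bayes' rule, $P(L|Z^n)\le2^{-n(\tau-\lambda-2\delta)}$ with probability tending to one. So some function of $L$ of rate $[\tau-\lambda-3\delta]^+$ is secret from $Z^n$. Below, we omit such arbitrarily small rate losses.

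(a) Use independent Gaussian codebooks with powers just below $P_1-q$ and $P_2$, replacing any codeword of excessive energy by zero. Node 1 adds i.i.d. jamming $X'\sim\mathcal N(0,q)$ to its codeword. The rates $\tau_1=C(P_1)-C(q)$ and $\tau_2=C(P_2)$ are decodable.

Given $L$, the vector $Z^n$ is white Gaussian with variance $1+h_1q$. Take $\pi$ to be i.i.d. $\mathcal N(0,1+P_E)$. The law of large numbers gives (21) with $\lambda=C(P_E)-C(h_1q)$, on average over the codebooks. Fix codebooks for which both this probability and the error probability vanish.

We obtain a secret function $K_1$ of $L$ with rate $[\tau_1+\tau_2-\lambda]^+=[R(q)]^+$. Now apply Lemma 3 with $F$ empty.

(b) After removing the codewords, Nodes 1 and 2 know, respectively,
$$E_1=X'+\rho_1\rho_2N_2,\qquad E_2=X'+N_1.$$
Given $L$, knowing $Z$ is equivalent to knowing $Z'=\sqrt{h_1}X'+N_0$. The triples $(E_1,E_2,Z')$ are i.i.d. and independent of $L$. Direct computation gives
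$$\operatorname{Var}(E_1-E_2)=\varepsilon,\qquad\operatorname{Var}(E_2|Z')=v(q).$$

Put $x=\sqrt{v(q)/\varepsilon}$. We need an additional key of rate $\log(4x/9)$, so part (a) suffices if $x\le9/4$. Assume $x>9/4$. The triangle inequality in $L^2$ gives $\operatorname{Var}(E_j|Z')\ge\varepsilon(x-1)^2$ for both $j$.

Choose $j_0$ with $C(P_{j_0})>2$. Since $q\le3$, we have $\tau_{j_0}>1$. Let $j_1$ be the other node. Node $j_0$ computes
$$V=\lfloor(E_{j_0}+d)/\Delta\rfloor,\qquad\Delta^2=27\varepsilon/4.$$
If $d$ is uniform on $[0,\Delta)$, then $\Delta V-d-E_{j_0}$ is uniform on an interval of length $\Delta$ and independent of $(E_1,E_2)$. Hence
$$H(V|E_{j_1},d)=h(\Delta V-d\,|E_{j_1})-\log\Delta\le\frac12\log\frac{2\pi e(\varepsilon+\Delta^2/12)}{\Delta^2}=:f_0.$$
Here $f_0=\frac12\log(50\pi e/108)<1$. Fix a value of $d$ for which $H(V|E_{j_1})\le f_0$. For every $d$,
$$H(V|Z')\ge h(E_{j_0}|Z')-\log\Delta\ge f_0+\log\frac{4(x-1)}5\ge f_0+\log\frac{4x}9. \tag{22}$$

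Bin $V^n$ at random into $(F,K_2)$, where $F$ has rate just above $f_0$ and the total rate is just below $H(V|Z')$. By the Slepian–Wolf theorem [20], Node $j_1$ recovers $V^n$ from $F$ and $E_{j_1}^n$. By the leftover hash lemma, $(F,K_2)$ is secret from $Z'^n$, and hence from $(L,Z^n)$. Some fixed binning has both properties. Lemma 3 with $K=(K_1,K_2)$ and $f<1$ proves (b).

(c) Now $E_1=E_2$, so both nodes know $V$ for any $\Delta$, and $F$ is not needed. Since $v(q)>0$, the first inequality in (22) makes the rate of $K_2$ arbitrarily large as $\Delta\downarrow0$. Lemma 3 completes the proof.

## Appendix E
## Proof of Theorem 3

Take $\alpha_j=c_j=1$. Fix $0<p_j<P_j$ and $0<r<1$ with $\varphi=\varphi(p_1,p_2,r)>R_1+R_2$. We first construct a scalar Gaussian process with steps $0,1,\dots,k$, and then turn it into a frame code.

*The scalar process.* Node 1 holds $\Theta_1=U_1+\dots+U_k$, and Node 2 holds $\Theta_2\sim\mathcal N(0,1)$. The layers $U_i\sim\mathcal N(0,v_{i-1}-v_i)$ and $\Theta_2$ are independent. The numbers $1=v_0>v_1>\dots>v_k=0$ are chosen below. Let
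$$H_i=(Z_0,\dots,Z_i,U_1,\dots,U_i).$$

At step 0, Node $j$ sends $a\Theta_j$, where $a^2=r/(1-r)$. Put $\mathbf a_0=(a,a)^{\mathsf T}$. At step $i\ge1$, it sends
$$X_{j,i}=a_{j,i}\big(\Theta_j-E[\Theta_j|H_{i-1}]\big), \tag{23}$$
where $a_{j,i}>0$ makes the variance equal to $p_j$. Put $\mathbf a_i=(a_{1,i},a_{2,i})^{\mathsf T}$.

All variables are jointly Gaussian, and the terms subtracted in (23) are linear in $H_{i-1}$. By Bayes' rule, for $i<k$ the inverse covariance of $(\Theta_1,\Theta_2)$ given $H_i$ is
$$\Omega_i=\operatorname{diag}(1/v_i,1)+\sum_{l=0}^i\mathbf a_l\mathbf a_l^{\mathsf T}. \tag{24}$$
In particular, $\mathbf a_i$ depends only on $v_0,\dots,v_{i-1}$, so the $v_i$ can be chosen recursively. We choose them so that the conditional correlation
$$-(\Omega_i)_{12}\big/\sqrt{(\Omega_i)_{11}(\Omega_i)_{22}}$$
equals $-r$ for every $i<k$.

For $i=0$, the correlation is $-a^2/(1+a^2)=-r$. Suppose it is $-r$ at step $i-1$. Given $(H_{i-1},Z_i)$, the inverse covariance is $\Omega_{i-1}+\mathbf a_i\mathbf a_i^{\mathsf T}$. Its off-diagonal entry is positive, so the correlation is some $-r'<0$. By (20),
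$$I(\Theta_1;\Theta_2|H_{i-1},Z_i)=I(\Theta_1;\Theta_2|H_{i-1})+\varphi.$$
Since $\varphi>0$, we have $r'>r$.

By (24), conditioning further on $U_i$ adds $1/v_i-1/v_{i-1}$ to the $(1,1)$ entry and changes nothing else. Choose $v_i\in(0,v_{i-1})$ so that this entry is multiplied by $(r'/r)^2$. The correlation then returns to $-r$, which completes the recursion.

*Its information rates.* At each step $l\ge1$, given $H_{l-1}$, the inputs have mean zero, variances $p_j$ and correlation $-r$. Write $Z^i=(Z_0,\dots,Z_i)$, and define
$$I_i=I(U_i;\Theta_2,U^{i-1},Z^i),\qquad I'=I(\Theta_2;U^k,Z^k),\qquad\sigma_l^2=E[(X_{1,l}+X_{2,l})^2].$$
Expand each $I_i$ over $Z_0,\dots,Z_i$, drop the terms for $Z_0$, and exchange the order of summation:
$$\begin{aligned}\sum_{i=1}^kI_i&\ge\sum_{l=1}^k\sum_{i=l}^kI(U_i;Z_l|\Theta_2,U^{i-1},Z^{l-1})\\&=\sum_{l=1}^kI(U_l,\dots,U_k;Z_l|\Theta_2,H_{l-1})=kC\big(p_1(1-r^2)\big).\end{aligned} \tag{25}$$

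Given $(U^k,Z^{l-1})$, the variance of $\Theta_2$ is $1/(\Omega_{l-1})_{22}$, which is also its variance given $(\Theta_1,H_{l-1})$. So $X_{2,l}$ has conditional variance $p_2(1-r^2)$, and
$$I'\ge\sum_{l=1}^kI(\Theta_2;Z_l|U^k,Z^{l-1})=kC\big(p_2(1-r^2)\big). \tag{26}$$
Finally,
$$\sum_{l=0}^kC(\sigma_l^2)=C(2a^2)+kC\big(p_1+p_2-2r\sqrt{p_1p_2}\big). \tag{27}$$
The expected energy of Node $j$ is $a^2+kp_j$, which is less than $(k+1)P_j$ for large $k$.

*Quantization.* Let $\hat z=\operatorname{sgn}(z)\min\{\lfloor\nu|z|\rfloor/\nu,\nu\}$ for an integer $\nu$. Keep all the linear coefficients, but replace $Z_l$ by $\hat Z_l$ in (23) and in the definitions of $I_i$ and $I'$.

By induction on the step and the bound $|\hat z|\le|z|$, all variables converge almost surely and in $L^2$ to their unquantized versions as $\nu\to\infty$. So second moments converge. Mutual information is lower semicontinuous. We may therefore fix $\nu$ so that (25)–(27) hold up to an arbitrarily small error and the energy inequalities remain strict. From now on, the scalar process means this quantized one.

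*The frame code.* Replace each step by a block of $\ell$ channel uses, so that $n=(k+1)\ell$. For each layer $i$, draw an i.i.d. codebook from the law of $U_i$, with rate just below $I_i$. Draw one from the law of $\Theta_2$, with rate just below $I'$. The index $L_1$ selects one codeword in every layer, and $L_2$ selects the codeword of $\Theta_2$.

The nodes run the scalar process in each of the $\ell$ coordinates. After block $i\ge1$, Node 2 decodes layer $i$ from $(\Theta_2,U^{i-1},\hat Z^i)$. It thus has what it needs to compute (23) in block $i+1$. After block $k$, Node 1 decodes $\Theta_2$ from $(U^k,\hat Z^k)$. A node that is about to exceed energy $nP_j$ sends zeros for the rest of the frame.

Consider a reference system in which Node 2 is given the correct layer after each decoding, and no energy limit is enforced. With random codebooks, its coordinates are i.i.d. copies of the scalar process, and the unsent codewords are independent of them. The standard random coding bound shows that each of the $k+1$ decodings has vanishing error probability. By the law of large numbers, the energy limits are exceeded with vanishing probability. Hence the actual and reference systems agree with probability tending to one.

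*Secrecy.* In the reference system with given codebooks, the inputs are determined by $L$ and the past outputs. So $p(Z^n|L)$ is the Gaussian density of the noise. Let $\pi$ make all samples independent, with law $\mathcal N(0,1+\sigma_l^2)$ in block $l$. Write $\mathbf Z_l$ and $\mathbf N_l$ for the output and noise vectors of that block. Then, in probability,
$$\frac1\ell\log\frac{p(Z^n|L)}{\pi(Z^n)}=\sum_{l=0}^k\left[C(\sigma_l^2)+\frac{\log e}{2\ell}\Big(\frac{\|\mathbf Z_l\|^2}{1+\sigma_l^2}-\|\mathbf N_l\|^2\Big)\right]\longrightarrow\sum_{l=0}^kC(\sigma_l^2).$$

Fix codebooks for which (21) holds and the failure probabilities above vanish. By Appendix D and (25)–(27), some function $K$ of $L$ is secret from $Z^n$ and has rate arbitrarily close to
$$\frac{k\varphi-C(2a^2)}{k+1}.$$
It is also secret in the actual system, since the two systems are within total variation $o(1)$.

Apply Lemma 3 with $F$ empty. As $k\to\infty$, the key rate tends to $\varphi$, and by (25) and (26) the index rates reach $C(p_j(1-r^2))$. Both of the latter are at least $\varphi$, by (17) and its mirror image. Since $R_1+R_2<\varphi$, a finite $k$ and a finite number of frames suffice. The resulting codes have all the properties stated in the theorem.

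## Appendix F
## Proof of Theorem 4

*Outer bounds.* Put $e_j=(1-\rho_j^2)/\varepsilon\in[0,1]$ and $x=w-e_1e_2\ge0$. Take $t=1/(1+\varepsilon x)$ in Theorem 1(a). This is allowed because $1-t\rho_j^2=t\varepsilon(x+e_j)>0$. Substitution in (8) gives
$$2^{2\iota}=\frac{t(x+e_1)(x+e_2)}{x+e_1e_2},\qquad\frac{1+\alpha_jP_j}{1+P_j}=1+\frac{u_j}{x+e_j}.$$
Since $1+tP_E\ge t(1+P_E)$ and $x+e_1e_2=w$, (9) yields
$$R_1+R_2\le R_0+\gamma+\frac12\log\frac{(x+e_1+u_1)(x+e_2+u_2)}w.$$

The two factors are at most $2w+e_1(1-e_2)$ and $2w+e_2(1-e_1)$. Their sum is at most $4w+1\le5w$, so their product is at most $25w^2/4$. Hence
$$R_1+R_2\le R_s+\gamma+\log\tfrac52<R_s+\tfrac32.$$
For independent noises, $e_1=e_2=1$ and the product is at most $4w^2$. This gives the outer bound in (14).

In the degraded case, take $t=1$. Then $\iota=0$, $\alpha_j=1$ and $R_s=R_0$, which gives the outer bound in (15).

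*Inner bounds.* If $w=1$, Theorem 2(a) with $q=0$ gives $\Pi(C(P_1),C(P_2),R_s)$. This covers (15), and also (13) and (14) in that case. Otherwise, assume by symmetry that $w=u_1$.

For (13), the inner region is the origin unless $\max_jC(P_j)>2$. In the latter case, let $q\uparrow\min\{3,P_1\}$ in Theorem 2(b). In the limit, $q/(1+q)\ge\frac34P_1/(1+P_1)$. By (10), the sum bound is at least
$$R_0+\frac12\log\frac{16\,q(\sqrt{h_1}-\rho_1)^2}{81\,\varepsilon(1+q)}\ge R_s-\frac12\log\frac{27}4>R_s-\frac32.$$

For (14), let $q\uparrow\min\{1,P_1\}$ in Theorem 2(a). Then $C(q)\le\frac12$, and in the limit $(1+h_1q)/(1+q)\ge u_1/2$. Hence $R(q)\ge R_s-\frac12$, which completes the proof.
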